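\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\hy}{\hat{\mathbf y}}
\newcommand{\tx}{\tilde{\mathbf x}}
\newcommand{\SG}{\mathsf\Gamma}
\newcommand{\SK}{\mathsf K}
\newcommand{\SH}{\mathsf H}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
\newcommand{\CN}{\mathcal N}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
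\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Remainder estimates]{Remainder estimates of H\"ormander order for the one-particle density matrix and kinetic energy density operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an eigenfunction of the $N$-particle atomic Schr\"odinger operator, and let $\SG$ and $\SK$ be its one-particle density operator and kinetic energy density operator. It is known that $k^{8/3}\lambda_k(\SG)\to A^{8/3}$ and $k^2\lambda_k(\SK)\to B^2$. We prove that the numbers of eigenvalues of $\SG$ and $\SK$ above $\lambda$ equal explicit phase space volumes, up to errors
\[
O(\lambda^{-1/4})\quad\text{and}\quad O(\lambda^{-1/3})
\]
respectively. These have the order of H\"ormander's remainder for elliptic operators. We assume a polynomial decay of the one-particle density, and nothing about the symmetry or the zeros of $\psi$. For totally symmetric $\psi$ it follows that
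\[
k^{8/3}\lambda_k(\SG)=A^{8/3}+O(k^{-1/3}),\qquad k^{2}\lambda_k(\SK)=B^{2}+O(k^{-1/3}).
\]
Two-electron examples show that the error $O(\lambda^{-1/4})$ cannot be improved, and that the last two formulas fail for some eigenfunctions without this symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper sharpens the spectral asymptotics obtained by S.~Fournais and A.~V.~Sobolev in \cite{FSob}. Theorem \ref{thm:main} replaces the limit relations of \cite[Theorems 1.1 and 1.2]{FSob} with one Weyl formula for each operator, with a remainder of H\"ormander order. Theorem \ref{thm:opt} addresses the optimality of this result.

\subsection{Background}
Let $N\ge2$ and $Z>0$. Let $\psi\in\SH^2(\R^{3N})$ be a normalized eigenfunction, $\CH\psi=\CE\psi$, of the operator
\[
\CH=-\Delta+V,\qquad V(\bx)=-\sum_{k=1}^N\frac{Z}{|x_k|}+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|}.
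\]
For $\hx=(x_1,\dots,x_{N-1})$ put $\psi_j(\hx,x)=\psi(x_1,\dots,x_{j-1},x,x_j,\dots,x_{N-1})$. The \emph{one-particle density operator} $\SG$ and the \emph{kinetic energy density operator} $\SK$ act in $L^2(\R^3)$ and have the kernels
\[
\gamma(x,y)=\sum_{j=1}^N\int\overline{\psi_j(\hx,x)}\,\psi_j(\hx,y)\,d\hx,\qquad
\varkappa(x,y)=\nabla_x\cdot\nabla_y\gamma(x,y).
\]
Both are non-negative and trace class. The decay of their eigenvalues $\lambda_k$ measures how well $\psi$ can be approximated with finitely many orbitals. We describe the decay of the density $\rho(x)=\gamma(x,x)$ by the condition
\begin{equation}\label{eq:decay}
\sum_{n\in\mathbb Z^3}\Big(\int_{n+[0,1)^3}\rho(x)\,dx\Big)^q<\infty .
\end{equation}
It holds if $\rho(x)\le C(1+|x|)^{-s}$ with $s>3/q$. If $\CE$ is not a threshold, then $\psi$ decays exponentially \cite{CT,FH}, and \eqref{eq:decay} holds for every $q>0$.

For $N=2$ the law $\lambda_k(\SG)\sim ck^{-8/3}$ was found by J.~Cioslowski and F.~Pr\c atnicki \cite{CP}. For arbitrary $N$ the relations
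\begin{equation}\label{eq:known}
\lim_{k\to\infty}k^{8/3}\lambda_k(\SG)=A^{8/3},\qquad \lim_{k\to\infty}k^{2}\lambda_k(\SK)=B^{2}
\end{equation}
were proved by Sobolev \cite{So22a,So22b}; see \cite{So25} for upper bounds and \cite{FMNS} for an analogue in M\"uller theory. Theorem 1.1 of \cite{FSob} establishes \eqref{eq:known} with explicit $A$ and $B$, under \eqref{eq:decay} with $q=3/8$ and $q=1/2$ respectively. For totally antisymmetric $\psi$ one has $A=B=0$, and \cite[Theorem 1.2]{FSob} gives asymptotics of order $k^{-10/3}$ and $k^{-8/3}$. These results contain no rate of convergence.

\subsection{Main results}
For $j\ne k$ write $x_j=z+t/2$, $x_k=z-t/2$, and let $\tx\in\R^{3N-6}$ collect the other coordinates in their natural order. Define
\begin{equation}\label{eq:wv}
w_{jk}(\tx,z)=\psi\big|_{t=0},\qquad v_{jk}(\tx,z)=\nabla_t\big(e^{-|t|/4}\psi\big)\big|_{t=0}.
\end{equation}
The gradient exists by Lemma \ref{lem:wv}. Clearly,
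\begin{equation}\label{eq:parity}
w_{kj}=w_{jk},\qquad v_{kj}=-v_{jk}.
\end{equation}
For $x\ne0$ and $\omega\in\mathbb S^2$ put
\[
H(x)=\frac1{16}\sum_{j\ne k}\int|w_{jk}(\tx,x)|^2d\tx,\qquad
E(x,\omega)=\frac1{24^2}\sum_{j\ne k}\int|v_{jk}(\tx,x)\cdot\omega|^2d\tx,
\]
\begin{align*}
A&=\frac13\Big(\frac2\pi\Big)^{5/4}\int H^{3/8}dx,& A'&=(3\pi^6)^{-2/5}\iint E^{3/10}d\omega\,dx,\\
B&=\frac4{3\pi}\int H^{1/2}dx,& B'&=\Big(\frac8{3\pi^9}\Big)^{1/4}\iint E^{3/8}d\omega\,dx .
\end{align*}
Here $A,B$ are the constants in \eqref{eq:known}. For totally antisymmetric $\psi$, the numbers $A',B'$ are the coefficients $A_{\rm asym},B_{\rm asym}$ of \cite{FSob}. We combine $H$ and $E$ in one symbol,
\[
a(x,\xi)=(8\pi)^2\frac{H(x)}{|\xi|^{8}}+(96\pi)^2\frac{E(x,\xi/|\xi|)}{|\xi|^{10}},
\]
and introduce the volumes
\[
W_\nu(\lambda)=(2\pi)^{-3}\,\big|\{(x,\xi)\in\R^6:\ |\xi|^{2\nu}a(x,\xi)>\lambda\}\big|,\qquad \nu=0,1.
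\]
Let $\CN(\lambda;T)$ be the number of eigenvalues of $T$ greater than $\lambda$.

\begin{thm}\label{thm:main}
Let $\psi$ be a normalized eigenfunction of $\CH$.
\begin{enumerate}
\item If \eqref{eq:decay} holds with some $q<1/4$, then
\begin{equation}\label{eq:mainG}
|\CN(\lambda;\SG)-W_0(\lambda)|\le C\lambda^{-1/4}\quad\text{for all }\lambda>0.
\end{equation}
\item If \eqref{eq:decay} holds with some $q<1/3$, then
\begin{equation}\label{eq:mainK}
|\CN(\lambda;\SK)-W_1(\lambda)|\le C\lambda^{-1/3}\quad\text{for all }\lambda>0.
\end{equation}
\end{enumerate}
\end{thm}

The leading terms of $W_0$ and $W_1$ are $A\lambda^{-3/8}$ and $B\lambda^{-1/2}$. Thus each error has the order of the leading term raised to the power $2/3$, as in H\"ormander's theorem \cite{Ho68} for elliptic operators on closed three-dimensional manifolds.

\begin{cor}\label{cor:main}
Assume the condition of Theorem \ref{thm:main}(1) in the statements on $\SG$, and that of Theorem \ref{thm:main}(2) in the statements on $\SK$.
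\begin{enumerate}
\item If $\psi$ is totally symmetric, then
\begin{equation}\label{eq:third}
k^{8/3}\lambda_k(\SG)=A^{8/3}+O(k^{-1/3}),\qquad k^{2}\lambda_k(\SK)=B^{2}+O(k^{-1/3}).
\end{equation}
More generally, the first formula holds if $E^{1/2}H^{-1/4}$ is integrable on $\{E>0\}\subset\R^3\times\mathbb S^2$, and the second holds if $E^{1/2}H^{-1/6}$ is.
\item If $\psi$ is totally antisymmetric, then
\[
k^{10/3}\lambda_k(\SG)=(A')^{10/3}+O(k^{-1/6}),\qquad k^{8/3}\lambda_k(\SK)=(B')^{8/3}+O(k^{-1/9}).
\]
\item For every $\psi$,
\begin{align*}
-C\lambda^{-1/4}&\le\CN(\lambda;\SG)-A\lambda^{-3/8}\le A'\lambda^{-3/10}+C\lambda^{-1/4},\\
-C\lambda^{-1/3}&\le\CN(\lambda;\SK)-B\lambda^{-1/2}\le B'\lambda^{-3/8}+C\lambda^{-1/3}.
\end{align*}
\end{enumerate}
\end{cor}

Part (1) covers, for instance, the ground state and the discrete singlet states of helium. One might expect \eqref{eq:third} to hold whenever $A>0$. The second part of the next theorem disproves this, so the term with $E$ cannot be dropped from the symbol.

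\begin{thm}\label{thm:opt}
Let $N=2$.
\begin{enumerate}
\item For all large $Z$ there is an exponentially decaying eigenfunction such that $W_0\equiv0$ and $\CN(\lambda;\SG)\ge c\lambda^{-1/4}$ for small $\lambda$, with $c>0$.
\item For every $\kappa>0$ there are a charge $Z$ and an exponentially decaying eigenfunction with $A,B>0$ such that, for small $\lambda$,
\[
\CN(\lambda;\SG)-A\lambda^{-3/8}\ge\lambda^{-3/10+\kappa},\qquad
\CN(\lambda;\SK)-B\lambda^{-1/2}\ge\lambda^{-3/8+\kappa}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{thm:opt}(1), the bound \eqref{eq:mainG} is optimal in the class of eigenfunctions for which it is stated. We do not prove the optimality of \eqref{eq:mainK}, nor that of \eqref{eq:mainG} within a smaller class, such as the antisymmetric eigenfunctions or those with $A>0$.
\item The eigenfunction in Theorem \ref{thm:opt}(2) is a superposition of a singlet and a triplet at a level crossing. The charge $Z$ is real and need not be an integer.
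\item Our decay conditions are stronger than those needed in \cite{FSob} for the leading term. It suffices that $\rho(x)\le C(1+|x|)^{-s}$ with $s>12$ for $\SG$, and with $s>9$ for $\SK$.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}
By the cusp conditions \cite{Ka57,PB}, the first singular terms of $\psi$ at a pair coalescence are $\frac14|t|w_{jk}$ and $\frac18|t|\,t\cdot v_{jk}$. They produce the two terms of $a$. The singularities of the next order account for $O(\lambda^{-1/4})$ eigenvalues of $\SG$, which is exactly the error we allow. The main difficulty is that $a$ may degenerate, and we have no information about its zeros.

\emph{Step 1: high frequencies of $\psi$.} Starting from the regularity results of \cite{FHOS05,FSor,FSob}, we use the equation once more to expand the Littlewood--Paley pieces of $\psi$. The error is square integrable across the multiple collisions.

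\emph{Step 2: the symbols.} Away from the nucleus, $\SG$ is a pseudodifferential operator. To prove this we move all particles along the same vector field. This is the infinitesimal form of Hunziker's distortion \cite{Hu}, applied to densities by Jecko \cite{Je}; we combine it with a commutator criterion in the style of Beals \cite{Be}. Related bounds for the kernel $\gamma$ are in \cite{HS}. Step 1 then gives an estimate for the difference between the symbol and $a$ which improves where $a$ is small.

\emph{Step 3: multiscale analysis.} We cut the phase space into cells and apply the sharp local Weyl law in each of them. This is Ivrii's method \cite{Iv98,Iv16}; see also \cite{So95} for its use with operators that are known only locally. To deal with the zeros of $E(x,\cdot)$, we take cells that are long in the direction of $\xi$, in which $a$ is monotone.

\subsection{Plan of the paper}
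The three steps occupy Sections \ref{sect:reg}, \ref{sect:symbol} and \ref{sect:model}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sect:proof}, and Theorem \ref{thm:opt} in Section \ref{sect:opt}.

\subsection{Notational conventions}
\emph{Coordinates.} If a component $x_k$ of $\hx$ is singled out, we write $\hx=(\tx,x_k)$. For $N=2$ all integrals in $\tx$ are omitted. We put $\la x\ra=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $\hat f(\eta)=\int e^{-ix\cdot\eta}f(x)dx$.

\emph{Bounds.} The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. A quantity is $O(h^\infty)$ if it is $O(h^n)$ for every $n$. We use two standard interpolation inequalities in the supremum norm, the first on a fixed ball and the second on a unit cube. For $n$ large in terms of $|\alpha|$,
\begin{equation}\label{eq:interp}
\|\partial^\alpha f\|\lesssim\|f\|^{1-|\alpha|/n}\|f\|_{C^n}^{|\alpha|/n},\qquad
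\|\partial^\alpha f\|\lesssim\|f\|+\sum_i\|\partial_i^nf\|.
\end{equation}

\emph{Cut-off functions.} We fix a smooth $\theta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\ell$ be a positive function with Lipschitz constant less than $1$. A \emph{partition of unity on the scale $\ell$} consists of functions $\chi_i\ge0$ supported in balls $B(x_i,\ell(x_i))$ of bounded overlap, with $|\partial^\alpha\chi_i|\lesssim\ell(x_i)^{-|\alpha|}$; see \cite[Section 1.4]{Ho83}.

\emph{Operators.} We write $\SG_0=\SG$ and $\SG_1=\SK$. The spectral projection of $T$ for $(\lambda,\infty)$ is $\one(T>\lambda)$, and $\Op_hb$ is the semiclassical Weyl quantization of $b$. We use the standard calculus \cite{DS}, including Egorov's theorem and the functional calculus. For $b$ in a bounded subset of $C_0^\infty(\R^6)$ and $h\le1$, the operator $\Op_hb$ has trace $(2\pi h)^{-3}\int b$ and trace norm $O(h^{-3})$.

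\section{Regularity of $\psi$}\label{sect:reg}

\subsection{Bounds for derivatives}
Let
\begin{align*}
F&=-\frac Z2\sum_j|x_j|\theta(|x_j|)+\frac14\sum_{j<k}|x_j-x_k|\theta(|x_j-x_k|),\\
F_3&=\frac{2-\pi}{12\pi}Z\sum_{j<k}x_j\cdot x_k\,\ln(|x_j|^2+|x_k|^2)\,\theta(|x_j|)\theta(|x_k|).
\end{align*}
We quote \cite[Propositions 3.2, 3.4 and Theorem 3.5]{FSob}. The first two bounds are due to \cite{FHOS05} and \cite{FSor} respectively.

\begin{prop}\label{prop:reg}
Let $\delta_j=\min\{1,|x_j|,|x_j-x_k|:k\ne j\}$. For all $\bx$ and $\alpha\in\mathbb N_0^3$,
\begin{align}
\|e^{-F-F_3}\psi\|_{W^{2,\infty}(B(\bx,1/2))}&\lesssim\|\psi\|_{L^2(B(\bx,1))},\label{eq:c11}\\
|\partial_{x_j}^\alpha\psi(\bx)|&\lesssim(1+\delta_j^{1-|\alpha|})\|\psi\|_{L^2(B(\bx,1))},\label{eq:dpsi}\\
|\partial_{x_j}^\alpha(e^{-F}\psi)(\bx)|&\lesssim(1+\delta_j^{2-|\alpha|})\|\psi\|_{L^2(B(\bx,1))},\label{eq:dphi}
\end{align}
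where $\delta_j>0$ in the last two bounds.
\end{prop}

\subsection{Local setting}\label{subsect:local}
Fix $x_0\ne0$ and put
\[
r=\tfrac1{100}\min\{1,|x_0|\},\quad B_c=B(x_0,cr),\quad m^2=\int_{B(x_0,2)}\rho\,dx,\quad \Theta=\frac1{r\min\{m,1\}} .
\]
We assume $m>0$. Fix also $\delta\in(0,1/16]$. Until the end of Section \ref{sect:model} the semiclassical parameter satisfies
\begin{equation}\label{eq:h}
0<h\le\Theta^{-2\delta},\qquad\text{and}\quad\tau:=rh.
\end{equation}
Constants may depend on $N,Z,\CE,\delta$ and on the orders of derivatives, but not on $x_0$ or $h$. By \eqref{eq:h}, a quantity $O(h^\infty)$ remains such after multiplication by powers of $1/r$ and $1/m$.

Introduce the majorants
\begin{align*}
M(\hx)^2&=\sum_j\int_{\R^{3N-3}}\int_{B(x_0,2)}\la\hx-\hy\ra^{-3N}|\psi_j(\hy,y)|^2dy\,d\hy,\\
U(\hx)&=r^{-2}+\sum_l|x_l|^{-1}+\sum_{l<l'}|x_l-x_{l'}|^{-1}.
\end{align*}
For $x\in B_{10}$, the norm of $\psi_j$ in $L^2(B((\hx,x),1))$ is $O(M(\hx))$. Moreover $M(\hx+\hy)\lesssim\la\hy\ra^{3N/2}M(\hx)$. Since $|x|^{-2}$ is locally integrable in $\R^3$, Fubini's theorem gives $\|M\|_{L^2}+r^2\|UM\|_{L^2}\lesssim m$. For fixed $x_k\in B_{10}$, $l\ne k$, $z\in\R^3$ and $\varrho\le1$ it also gives
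\begin{equation}\label{eq:slice}
\int(M^2+r^4U^2M^2)\,d\tx\lesssim m^2,\qquad
\int_{|x_l-z|<\varrho}\Big(\frac{M^2}{\varrho^3}+\frac{r^4U^2M^2}{\varrho}\Big)d\tx\lesssim m^2 .
\end{equation}
Finally, $U$ is superharmonic. Hence for every radial $g\ge0$,
\begin{equation}\label{eq:super}
\int g(\hy)U(\hx+\hy)\,d\hy\le\|g\|_{L^1}U(\hx).
\end{equation}

\begin{lem}\label{lem:wv}
Let $w,v$ be one of the pairs \eqref{eq:wv}, viewed as functions of $\hx=(\tx,x_k)$ with $x_k=z\in B_{10}$. Then $\nabla w$ and $v$ exist and are locally Lipschitz on $\{U<\infty\}$, and
\begin{equation}\label{eq:wvpoint}
|w|+|\nabla w|+|v|\lesssim M,\qquad|\nabla^2w|+|\nabla v|\lesssim UM .
\end{equation}
As functions of $z$ with values in $L^2(d\tx)$, the functions $w,\nabla_zw,v$ are $O(m)$, and $\nabla_zw,v$ have Lipschitz constants $O(m/r^2)$.
\end{lem}

\begin{proof}
Write $e^{-|t|/4}\psi=e^J\cdot e^{-F-F_3}\psi$ with $J=F+F_3-|t|/4$. The function $J$ is smooth near every point with $t=0$ and $U<\infty$. At such a point $|J|+|\nabla J|\lesssim1$ and $|\nabla^2J|\lesssim U$. So \eqref{eq:wvpoint} follows from \eqref{eq:c11}. For the last statement, integrate \eqref{eq:wvpoint} along a segment in $z$ and use Minkowski's inequality and \eqref{eq:slice}.
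\end{proof}

\subsection{Isolating the singularities}
Fix $\chi\in C_0^\infty(B_8)$ with $\chi=1$ on $B_7$. This and all later spatial cut-offs are real, and are fixed functions of $(x-x_0)/r$. Fix $j$. For $k=1,\dots,N-1$ let $w_k(\hx),v_k(\hx)$ be the functions \eqref{eq:wv} for the ordered pair of variables $(x,x_k)$ of $\psi_j$, multiplied by $\chi(x_k)$. By Lemma \ref{lem:wv}, $|\nabla^2w_k|+|\nabla v_k|\lesssim UM$ almost everywhere in $\R^{3N-3}$. Put
\[
t_k=x-x_k,\qquad d=\min\{r,|t_1|,\dots,|t_{N-1}|\}.
\]

\begin{thm}\label{thm:LP}
Let $\varphi\in C_0^\infty(\R^3\setminus\{0\})$. For $x\in B_5$,
\[
\varphi(\tau D_x)(\chi\psi_j)=\sum_{k=1}^{N-1}(S_k^++S_k^-)+R,\qquad|R|\lesssim\tau^3\,UM\la d/\tau\ra^{-n}\quad\text{for every }n,
\]
where
\[
S_k^+=\tau Q_0(t_k/\tau)w_k+\tau^2Q_1(t_k/\tau)\cdot\nabla_{x_k}w_k,\qquad S_k^-=\tau^2Q_2(t_k/\tau)\cdot v_k .
\]
The $Q_i$ are Schwartz functions depending only on $\varphi$, and
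\[
\hat Q_0(\eta)=-2\pi\varphi(\eta)|\eta|^{-4},\qquad\hat Q_2(\eta)=4\pi i\,\varphi(\eta)\,\eta|\eta|^{-6}.
\]
\end{thm}

\begin{proof}
Put $u_k=v_k+\frac12\nabla_{x_k}w_k$. For $x_k\in B_7$ this is the $x$-gradient of $e^{-|t_k|/4}\psi_j$ at $x=x_k$. Define $G$ by
\begin{equation}\label{eq:G}
\Delta(\chi\psi_j)=\sum_k\frac{w_k+u_k\cdot t_k}{|t_k|}+G,
\end{equation}
where $\Delta$ acts in all variables. The equation $\Delta\psi_j=(V-\CE)\psi_j$ gives $|G|\lesssim(U+\sum_k|t_k|^{-1})M$ for all $x$.

\underline{Step 1.} We claim that
\begin{equation}\label{eq:dG}
|\partial_x^\alpha G|\lesssim UM(1+d^{1-|\alpha|}),\qquad x\in B_6.
\end{equation}
On $B_6$ we have
\[
G=\Big(V-\CE-\sum_k|t_k|^{-1}\Big)\psi_j+\sum_kG_k,\qquad G_k=\frac{\psi_j-w_k-u_k\cdot t_k}{|t_k|}.
\]
The first term satisfies \eqref{eq:dG} by \eqref{eq:dpsi}, because $U\ge r^{-2}$. So does $G_k$ if $x_k\notin B_7$, since then $|t_k|\ge r$ and $|u_k|\lesssim M/r$.

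Let $x_k\in B_7$, and put $d_k=\min\{r,|x_l-x_k|:l\ne k\}\ge1/U$. The numerator of $G_k$ is $O(M|t_k|)$, and its derivatives of order $|\alpha|\ge1$ are $O(Md^{1-|\alpha|})$. This gives \eqref{eq:dG} for $|t_k|\ge d_k/2$.

If $|t_k|<d_k/2$, then $d=|t_k|$, and $|\partial_x^\alpha e^{F-|t_k|/4}|\lesssim1+d_k^{1-|\alpha|}$. By \eqref{eq:dphi},
\[
|\partial_x^\alpha(e^{-|t_k|/4}\psi_j)|\lesssim Md_k^{-1}|t_k|^{2-|\alpha|},\qquad|\alpha|\ge2.
\]
By Taylor's formula, the function $e^{-|t_k|/4}\psi_j-w_k-u_k\cdot t_k$ satisfies this bound for all $\alpha$. Multiplying by $e^{|t_k|/4}$, we see that $\psi_j-w_k-u_k\cdot t_k-\frac14|t_k|w_k$ satisfies it too. Division by $|t_k|$ completes the proof of \eqref{eq:dG}.

\underline{Step 2.} Let $\varphi_s(\eta)=\varphi(\eta)e^{-s|\eta|^2}$. All Schwartz seminorms of $\varphi_s$ are $O(e^{-cs})$, and by the Fourier transform
\begin{equation}\label{eq:heat}
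\varphi(\tau D_x)(\chi\psi_j)=-\tau^2\int_0^\infty e^{s\tau^2\Delta_{\hx}}\,\varphi_s(\tau D_x)\,\Delta(\chi\psi_j)\,ds .
\end{equation}
The convolution operator $\varphi_s(\tau D_x)$ annihilates polynomials. To evaluate $\varphi_s(\tau D_x)G$ at $x\in B_5$, we subtract from $G$ its value at $x$ if $d\le\tau$, and its Taylor polynomial of degree $n$ at $x$ if $d>\tau$. By \eqref{eq:dG}, at $x'\in B_6$ the difference is $O(UM|x'-x|)$ in the first case and $O(UMd^{-n}|x'-x|^{n+1})$ in the second. The points $x'\notin B_6$ contribute $O(h^\infty)e^{-cs}UM$. As $d/\tau\le1/h$, we get
\[
|\varphi_s(\tau D_x)G|\lesssim e^{-cs}\tau\,UM\la d/\tau\ra^{-n}.
\]
Now $e^{s\tau^2\Delta_{\hx}}f(\hx)=\int g_s(\hy)f(\hx+\tau\hy)d\hy$, where $g_s$ is the heat kernel. Under the shift by $\tau\hy$, the function $M\la d/\tau\ra^{-n}$ grows at most by a power of $\la\hy\ra$. So \eqref{eq:super} shows that the contribution of $G$ to \eqref{eq:heat} obeys the bound claimed for $R$.

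\underline{Step 3.} The operator $\varphi_s(\tau D_x)$ maps the $k$-th term of the sum in \eqref{eq:G} to
\[
\tau^{-1}a_s(t_k/\tau)w_k+b_s(t_k/\tau)\cdot u_k,\qquad\hat a_s=4\pi\varphi_s|\eta|^{-2},\quad\hat b_s=-8\pi i\varphi_s\,\eta|\eta|^{-4}.
\]
In the integral with $g_s$, replace $w_k(\hx+\tau\hy)$ by $w_k(\hx)+\tau\hy\cdot\nabla w_k(\hx)$, and $u_k(\hx+\tau\hy)$ by $u_k(\hx)$. The errors are bounded by $C\int_0^1(UM)(\hx+\vartheta\tau\hy)d\vartheta$ times $\tau^2|\hy|^2$ and $\tau|\hy|$ respectively. By \eqref{eq:super}, they contribute $O(\tau^3UM\la t_k/\tau\ra^{-n})$ to \eqref{eq:heat}.

The terms linear in $y_l$ with $l\ne k$ integrate to zero. What remains is $S_k^++S_k^-$ with
\[
Q_0=-\int_0^\infty e^{s\Delta}a_s\,ds,\qquad Q_2=-\int_0^\infty e^{s\Delta}b_s\,ds,
\]
\[
Q_1=\tfrac12Q_2-\int_0^\infty\!\!\int g_s(\hy)\,y_k\,a_s(\,\cdot-y_k)\,d\hy\,ds .
\]
Since $\int_0^\infty e^{-2s|\eta|^2}ds=\frac12|\eta|^{-2}$, the formulas for $\hat Q_0$ and $\hat Q_2$ follow.
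\end{proof}

\section{Symbols of $\SG$ and $\SK$}\label{sect:symbol}

We pass unitarily to the variable $X=(x-x_0)/r$ and keep the notation for operators and cut-offs. Thus $\SK=r^{-2}\sum_iD_i\SG D_i$.

\subsection{Pseudodifferential structure}

\begin{lem}\label{lem:pdo}
The Weyl symbol $\sigma$ of $\chi\SG\chi$ satisfies $|\partial_X^\alpha\partial_\xi^\beta\sigma|\lesssim\la\xi\ra^{-|\beta|}$. The operators $\SG:\SH^{-1}\to\SH^1$ and $(1-\chi)\SG\chi':\SH^{-n}\to\SH^1$ have norms $O(1)$ for every $n$ and every fixed $\chi'\in C_0^\infty(\{|X|<5\})$.
\end{lem}

\begin{proof}
Rescale all particle coordinates in the same way. Then $(-\Delta+r^2(V-\CE))\psi=0$, the Coulomb terms have bounded coefficients, the nucleus lies in $\{|X|\ge100\}$, and $\|\psi\|_{\SH^2}\lesssim1$. In particular $\SG:\SH^{-1}\to\SH^1$ has norm $O(1)$.

For a real vector field $u\in C_0^\infty(\{|X|<10\})$ let $Y=u\cdot\nabla+\frac12\operatorname{div}u$. Let $\mathbf Y$ be the sum of the copies of $Y$ acting on the $N$ particles. We first show that for any fixed fields $u_1,\dots,u_n$,
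\begin{equation}\label{eq:twist}
\|\mathbf Y_1\cdots\mathbf Y_n\psi\|_{\SH^2}\lesssim1 .
\end{equation}
Iterated commutators of the $\mathbf Y_i$ with $\Delta$ are second order operators with bounded coefficients. The underlying fields are tangent to the planes $X_j=X_k$, and the $u_i$ vanish near the nucleus. So iterated commutators with $r^2V$ are functions of size $O(1+\sum|X_j-X_k|^{-1})$. By Hardy's inequality all these commutators are bounded from $\SH^2$ to $L^2$.

Assume \eqref{eq:twist} for shorter products. Then $f=\mathbf Y_1\cdots\mathbf Y_n\psi$ is bounded in $\SH^1$. Off the singular planes of $V$, where $\psi$ is smooth, the equation shows that $\Delta f$ equals a function with $L^2$-norm $O(1)$. These planes have codimension three, and hence zero capacity. The equality therefore holds on $\R^{3N}$, and \eqref{eq:twist} follows.

Let $\SG(f,g)$ be the operator with kernel $\int\overline{f(\hat{\mathbf X},X)}g(\hat{\mathbf X},X')d\hat{\mathbf X}$. By the Cauchy--Schwarz inequality, its Weyl symbol is bounded by $8\|f\|\|g\|$. Since $Y$ is real and antisymmetric,
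\[
[Y,\SG(f,g)]=\SG(\mathbf Yf,g)+\SG(f,\mathbf Yg).
\]
Hence all iterated commutators of the $Y_i$ with $\chi\SG\chi=\sum_j\SG(\chi\psi_j,\chi\psi_j)$ have bounded symbols. Take fields equal to $e_a$ or $X_be_a$ on $\{|X|<9\}$, where $e_1,e_2,e_3$ is the standard basis. The corresponding commutators act on $\sigma$ as $\partial_{X_a}$ and $X_b\partial_{X_a}-\xi_a\partial_{\xi_b}$. As $|X|\le8$ on $\supp\sigma$, this gives the symbol bounds for $|\xi|\ge1$. For $|\xi|\le1$ they follow from Bernstein's inequality, because the kernel has compact support.

Finally, take fields equal to $e_a$ for $|X|\le5$ and to zero for $|X|\ge6$. The iterated commutators with $\SG$ are bounded from $L^2$ to $\SH^1$. Multiplied by $1-\chi$ on the left and by $\chi'$ on the right, they equal $\pm(1-\chi)\SG\partial^\alpha\chi'$. Since $\alpha$ and $\chi'$ are arbitrary, the last claim follows.
\end{proof}

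\subsection{Comparison with the symbol $a$}
Define
\[
\sw(X)=\frac{2\pi}m\big(w_{jk}(\cdot,x_0+rX)\big)_{j\ne k},\qquad\sv(X)=\frac{4\pi r}m\big(v_{jk}(\cdot,x_0+rX)\big)_{j\ne k}.
\]
The functions $\sw$ and $\sv\cdot\eta$ take values in a direct sum of copies of $L^2(d\tx)$. We denote its norm by $|\cdot|$, and put $|\sv|=\max_{\omega\in\mathbb S^2}|\sv\cdot\omega|$. By Lemma \ref{lem:wv},
\begin{equation}\label{eq:norm}
\|\sw\|_{C^{1,1}}+\|\sv\|_{C^{0,1}}\lesssim1\quad\text{on }\{|X|<10\}.
\end{equation}
Fix $\nu\in\{0,1\}$. The normalized operator and symbol are
\begin{equation}\label{eq:Tp}
T=m^{-2}\tau^{2\nu-8}\SG_\nu,\qquad p_0(X,\eta)=|\eta|^{2\nu}\Big(\frac{|\sw(X)|^2}{|\eta|^8}+h^2\frac{|\sv(X)\cdot\eta|^2}{|\eta|^{12}}\Big).
\end{equation}
Thus $p_0=m^{-2}\tau^{2\nu-8}|\xi|^{2\nu}a(x,\xi)$ for $\xi=\eta/\tau$. Fix the following real cut-offs:
\begin{itemize}
\item a radial $\varphi\in C_0^\infty(\R^3\setminus\{0\})$, equal to $1$ for $1/8\le|\eta|\le8$;
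\item $\chi_0\in C_0^\infty(\{|X|<7/2\})$, equal to $1$ for $|X|\le3$;
\item $\zeta\in C_0^\infty(\{|X|<3,\ 1/8<|\eta|<8\})$, equal to $1$ for $|X|\le2$, $1/4\le|\eta|\le4$.
\end{itemize}

\begin{thm}\label{thm:symbol}
There is a real symbol $p$, vanishing for $X\notin\supp\chi_0$, such that
\begin{equation}\label{eq:local}
\|(T-\Op_hp)\Op_h\zeta\|=O(h^\infty),
\end{equation}
and, for $|X|<4$, $\eta\in\R^3$ and all $\alpha,\beta$,
\begin{gather}
|\partial_\eta^\beta(p-\chi_0\varphi^2p_0)|\lesssim e(X):=h|\sw|\big(|\sw|+|\nabla\sw|\big)+h^2\big(|\sw|+|\nabla\sw|^2\big)+h^3|\sv|+h^4,\label{eq:fine}\\
|\partial_X^\alpha p|+\big|\partial_X^\alpha|\sw|^2\big|\lesssim\Theta^9.\label{eq:smooth}
\end{gather}
\end{thm}

\begin{proof}
Put $\varphi^{\alpha}=\eta^\alpha\varphi$. Define $p_h'$ by
\[
\Op_hp_h'=m^{-2}\tau^{-8}\sum_{|\alpha|=\nu}\varphi^\alpha(hD)\,\chi\SG\chi\,\varphi^\alpha(hD),
\]
and let $p=\chi_0p_h'$. The function $\varphi^\alpha(h\xi)$ is $O(h^k)$ in the class $S^k_{1,0}$ for every real $k$. So Lemma \ref{lem:pdo} gives
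\begin{equation}\label{eq:crude}
|\partial_X^\alpha\partial_\eta^\beta p_h'|\lesssim\Theta^8h^{-8}\la\eta\ra^{-4}.
\end{equation}

\underline{Step 1: proof of \eqref{eq:local}.} Take $\chi'$ as in Lemma \ref{lem:pdo}, with $\chi'=1$ for $|X|\le4$. The operator $(hD)^\alpha\Op_h\zeta$ changes by $O(h^\infty)$ when multiplied by $\chi'$, and its norm from $L^2$ to $\SH^{-n}$ is $O(h^n)$. By Lemma \ref{lem:pdo}, we may therefore replace $\SG$ by $\chi\SG\chi$ in $T\Op_h\zeta$, with error $O(h^\infty)$. Since $\varphi=\chi_0=1$ near $\supp\zeta$, the calculus allows us to insert these cut-offs with the same error.

\underline{Step 2: reduction of \eqref{eq:fine}.} Fix $\beta$ and put $\delta'=1/(30+5|\beta|)$. Let $z=x_0+rX$ and, in the original variables,
\[
\{f,g\}(t)=m^{-2}\tau^{-5}\int\overline{f(\hx,z+\tau t/2)}\,g(\hx,z-\tau t/2)\,d\hx .
\]
As $\varphi^\alpha$ is real and is even or odd,
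\begin{equation}\label{eq:wigner}
p_h'(X,\eta)=\int e^{-it\cdot\eta}\sum_{|\alpha|=\nu}\sum_j\{f_{\alpha j},f_{\alpha j}\}(t)\,dt,\qquad f_{\alpha j}=\varphi^\alpha(\tau D_x)(\chi\psi_j).
\end{equation}
By \eqref{eq:crude}, the range $|t|>h^{-\delta'}$ contributes $O(h^\infty)$ to $\partial_\eta^\beta p_h'$. In the remaining range $z\pm\tau t/2\in B_5$, so Theorem \ref{thm:LP} applies. Split the remainder $R$ according to which $|t_k|$ equals $d$. The part on which $d=r$ is $O(h^\infty)$ in $L^2(d\hx)$ and can be discarded. Thus we may replace $f_{\alpha j}$ by $\sum_kf_k$, where
\[
f_k=S_k^++S_k^-+R_k,\qquad|R_k|\lesssim\tau^3UM\la t_k/\tau\ra^{-n}\,\one_{\{|t_k|<r\}}.
\]

\underline{Step 3: the terms $\{f_k,f_k\}$.} Write $f=O_k(c)$ if for every $n$
\[
\|f\|_{L^2(d\tx)}\lesssim c\,m\tau\,\la t_k/\tau\ra^{-n}\la(x_k-z)/\tau\ra^2 .
\]
If $f=O_k(c)$ and $g=O_k(c')$, then $|\{f,g\}(t)|\lesssim cc'\la t\ra^{-n}$ for every $n$. Expanding in $x_k$ about $z$, we get from Lemma \ref{lem:wv} and \eqref{eq:slice}
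\begin{align*}
S_k^+&=\tau Q_0(t_k/\tau)\,w_k(\tx,z)+O_k(h|\nabla\sw|+h^2),\\
S_k^-&=\tau^2Q_2(t_k/\tau)\cdot v_k(\tx,z)+O_k(h^2),\qquad R_k=O_k(h^2).
\end{align*}
The two leading terms are $O_k(|\sw|)$ and $O_k(h|\sv|)$. Here $\sw,\nabla\sw,\sv$ are evaluated at $X$.

The sum over $j$ and $k$ runs over all ordered pairs of particles. By \eqref{eq:parity}, the terms $\{S_k^+,S_k^-\}$ and $\{S_k^-,S_k^+\}$ cancel exactly in this sum. Next,
\[
\int e^{-it\cdot\eta}\int\overline{Q(t/2-y)}\,Q(-t/2-y)\,dy\,dt=|\hat Q(-\eta)|^2 .
\]
So the leading parts of $\{S_k^+,S_k^+\}$ and $\{S_k^-,S_k^-\}$ contribute $\varphi^2p_0+O(h^\infty)$ to \eqref{eq:wigner}. All other products are $O(e(X)\la t\ra^{-n})$, which is compatible with \eqref{eq:fine}.

\underline{Step 4: the terms $\{f_k,f_l\}$, $k\ne l$.} Put $\varrho=\tau h^{-\delta'}\le h^{1-\delta'}$. Up to $O(h^\infty)$, we may integrate only over $|x_k-z|<\varrho$, $|x_l-z|<\varrho$. By the Cauchy--Schwarz inequality, $|\{f_k,f_l\}|$ is then bounded by a constant times
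\[
m^{-2}\sup_{|x_k-z|<\varrho}\int_{|x_l-z|<\varrho}\big(|w_k|^2+\tau^2M^2+\tau^4U^2M^2\big)d\tx,
\]
plus the same expression with $k$ and $l$ interchanged. By \eqref{eq:slice}, the last two terms give $O(h^{5-3\delta'})$.

In the first term, move $x_k$ to $z$, and move $x_l$ to an arbitrary point of $B(z,h^{3/5})$. By \eqref{eq:wvpoint}, this changes $w_k$ by $O(h^{3/5}M)$. Averaging over the new point, we bound the first term by
\[
C\varrho^3\big(h^{-9/5}|\sw|^2+h^{6/5}\big)\lesssim h^{1/5-3\delta'}(h|\sw|^2+h^4).
\]
Hence $|\{f_k,f_l\}|\lesssim h^{1/5-3\delta'}e(X)$. Integration against $|t|^{|\beta|}$ over $|t|\le h^{-\delta'}$ costs a factor $h^{-(3+|\beta|)\delta'}$. By the choice of $\delta'$, we obtain
\begin{equation}\label{eq:fine2}
|\partial_\eta^\beta(p_h'-\varphi^2p_0)|\lesssim e(X),\qquad|X|<4,
\end{equation}
and \eqref{eq:fine} follows.

\underline{Step 5: proof of \eqref{eq:smooth}.} By \eqref{eq:fine2}, $p_h'=\varphi^2|\eta|^{2\nu-8}|\sw|^2+O(h)$. So $p_h'-p_{h/2}'=O(h)$. Now \eqref{eq:crude}, \eqref{eq:h} and \eqref{eq:interp} give $\partial_X^\alpha(p_h'-p_{h/2}')=O(h^{1/2})$. Summing over $h,h/2,\dots$, we see that $|\sw|^2$ is smooth and
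\[
\partial_X^\alpha\big(p_h'-\varphi^2|\eta|^{2\nu-8}|\sw|^2\big)=O(h^{1/2}).
\]
For $h=\Theta^{-2\delta}$ and $|\eta|=1$, this and \eqref{eq:crude} yield $|\partial^\alpha|\sw|^2|\lesssim\Theta^{8+16\delta}\le\Theta^9$. The same formula then gives the bound for $p$, for all $h$ as in \eqref{eq:h}.
\end{proof}

\section{Spectral asymptotics for the model problem}\label{sect:model}

In this section we use only the properties \eqref{eq:h} and \eqref{eq:norm}--\eqref{eq:smooth} of the bounded self-adjoint operator $T$ and the symbols $p,p_0$.

\subsection{The local Weyl law}
The following result is classical; see \cite[Chapter 4]{Iv98} or \cite[Theorem 2.1.6]{Iv16}.

\begin{prop}\label{prop:weyl}
Let the real symbols $P,b$ range over bounded subsets of $C_0^\infty(\R^6)$, and let $|P-\lambda|+|\nabla P|\ge c>0$ on $\supp b$. Then, uniformly for $0<\hbar\le1$,
\[
\tr\big(\Op_\hbar b\ \one(\Op_\hbar P>\lambda)\big)=(2\pi\hbar)^{-3}\int_{P>\lambda}b+O(\hbar^{-2}).
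\]
\end{prop}

We need it for operators that are known only microlocally. The argument is standard. We include it because the constants must not depend on the norm of the operator.

\begin{lem}\label{lem:weyl}
Let $\CK$ be a subset of a fixed ball in $\R^6$, and let $\CK'$ be its $c$-neighbourhood. Let $P,b,\zeta$ be real symbols with
\[
|\partial^\alpha P|\le C_\alpha\la\,\cdot\,\ra^{C},\qquad|\partial^\alpha b|+|\partial^\alpha\zeta|\le C_\alpha,\qquad\supp b\subset\CK,\qquad\zeta=1\text{ on }\CK'.
\]
Let $S$ be bounded and self-adjoint, with $\|(S-\Op_\hbar P)\Op_\hbar\zeta\|\le C_n\hbar^n$ for all $n$. For $|\lambda|\le1$ consider
\[
\tr\big(\Op_\hbar b\ \one(S>\lambda)\big)-(2\pi\hbar)^{-3}\int_{P>\lambda}b .
\]
\begin{enumerate}
\item This difference is $O(\hbar^\infty)$ if $P\ge\lambda+c$ on $\CK'$, or if $P\le\lambda-c$ on $\CK'$.
\item It is $O(\hbar^{-2})$ if $|P-\lambda|+|\nabla P|\ge c$ on $\CK'$.
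\end{enumerate}
The bounds depend only on the constants in the hypotheses.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to $O(\hbar^\infty)$ in trace norm. Let $S_1$ be the quantization of $P$ times a fixed compactly supported cut-off equal to $1$ on $\CK'$. Choose real cut-offs $b_1,b_2$ supported in $\CK'$, such that $b_1=1$ on the $c/8$-neighbourhood of $\CK$, and $b_2=1$ on the $c/8$-neighbourhood of $\supp b_1$. Put $J_1=\Op_\hbar b_1$ and $J_2=\Op_\hbar\zeta\Op_\hbar b_2$. Then $(S-S_1)J_2\equiv0$.

By Egorov's theorem there is $t_0>0$ such that $(1-J_2)e^{itS_1/\hbar}J_1\equiv0$ and $[J_2,S_1]e^{itS_1/\hbar}J_1\equiv0$ for $|t|\le2t_0$. Hence the $t$-derivative of $e^{-itS/\hbar}J_2e^{itS_1/\hbar}J_1$ is negligible, and
\[
e^{itS/\hbar}J_1\equiv e^{itS_1/\hbar}J_1,\qquad|t|\le2t_0 .
\]
By Fourier inversion,
\begin{equation}\label{eq:transfer}
f(S)J_1\equiv f(S_1)J_1
\end{equation}
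for $f$ in bounded subsets of $C_0^\infty(\R)$. In particular $f_0(S)J_1\equiv J_1$ if $f_0\in C_0^\infty$ equals $1$ on the spectrum of $S_1$. It follows that \eqref{eq:transfer} also holds for bounded $f$ with $\supp\hat f\subset[-t_0/\hbar,t_0/\hbar]$. Indeed, we may replace $f$ by $ff_0$, whose Fourier transform is bounded and decays rapidly outside $[-2t_0/\hbar,2t_0/\hbar]$.

In case (1), take $f\in C_0^\infty$ equal to $1$ near $P(\CK')$ and supported on one side of $\lambda$. Then $f(S)J_1\equiv f(S_1)J_1\equiv J_1$. So $\one(S>\lambda)J_1\equiv J_1$ or $\equiv0$, according to the side, and the claim follows.

In case (2), choose a bounded $g_0$ and a Schwartz function $g_1$, with Fourier transforms supported in $[-t_0,t_0]$, such that $|\one_{(0,\infty)}-g_0|\le g_1$. Both can be obtained by convolution with a non-negative band-limited Schwartz function. Since $\Op_\hbar b\equiv J_1(\Op_\hbar b)J_1$, for $S'=S$ and $S'=S_1$ we have
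\[
\Big|\tr\Big(\Op_\hbar b\,\Big[\one(S'>\lambda)-g_0\Big(\frac{S'-\lambda}\hbar\Big)\Big]\Big)\Big|\lesssim\tr\Big(J_1\,g_1\Big(\frac{S'-\lambda}\hbar\Big)J_1\Big)+O(\hbar^\infty).
\]
By \eqref{eq:transfer}, the traces containing $g_0$ and $g_1$ agree for $S$ and $S_1$ up to $O(\hbar^\infty)$. For $S_1$ the right-hand side is $O(\hbar^{-2})$, by Proposition \ref{prop:weyl} applied to $b_1^2$ at levels near $\lambda$. So $S$ may be replaced by $S_1$ with error $O(\hbar^{-2})$, and Proposition \ref{prop:weyl} completes the proof.
\end{proof}

\subsection{The spatial scale}
Choose $C_1\ge1$ such that $|p|+p_0\le C_1^2/2$ on $\supp\zeta$. For $0<\eps\le C_1$ put
\[
\Omega=(|\sw|^2+\eps^2)^{1/2},\qquad\ell_0=c_*(\eps/\Theta)^\delta,\qquad n_0=\lceil9/\delta\rceil .
\]
The constant $c_*>0$ is small; in particular $\ell_0\le1/4$. Note that
\begin{equation}\label{eq:l0}
\Theta^9\ell_0^{n_0}\lesssim c_*\eps^2 .
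\end{equation}
For $|X|\le2$ let $\ell_*(X)$ be the largest $\ell\le\ell_0$ such that $\sup\Omega\le2\inf\Omega$ on $B(X,\ell)$. This property passes to sub-balls, so $\ell_*$ is $1$-Lipschitz. From now on the constants are also independent of $\eps$.

\begin{lem}\label{lem:count}
If $c_*$ is small enough, then $\int_{|X|<2}\ell_*^{-1}dX\lesssim\Theta^\delta\eps^{-1/4}$.
\end{lem}

\begin{proof}
Cover $\{|X|<2\}$ by $O(\ell_0^{-3})$ balls of radius $\ell_0$, and consider one of them. Let $\Pi$ be the Taylor polynomial of $\Omega^2$ of degree $n_0-1$ at its centre. By \eqref{eq:smooth} and \eqref{eq:l0}, we have $|\Pi-\Omega^2|\le\Omega^2/10$ on the doubled ball.

Let $X$ lie in the ball, and let $\ell_*(X)<t\le\ell_0$. Then $\sup\Pi>3\inf\Pi$ on $B(X,t)$, so $\sup_{|y|\le1}|\Pi(X+ty)/\Pi(X)-1|\ge1/2$. Fix a finite set of non-zero vectors $y$ on which no non-zero polynomial of degree less than $n_0$ vanishes identically. By equivalence of norms, $|\Pi(X+ty)/\Pi(X)-1|\gtrsim1$ for one of them. Factorizing the polynomial $s\mapsto\Pi(X+sy)$, we see that it has a complex root with $|s|\lesssim t$.

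On each line parallel to $y$, such points $X$ form a set of length $O(t)$. So they occupy a volume $O(t\ell_0^2)$ in the ball, and $|\{\ell_*<t\}|\lesssim t/\ell_0$. Since $\Omega\ge\eps$ is Lipschitz, $\ell_*\gtrsim\min\{\ell_0,\eps\}$. The integral is therefore $O(\ell_0^{-1}\ln(2+1/\eps))$, which proves the claim.
\end{proof}

\subsection{Asymptotics on a dyadic block}
Let $b$ range over a bounded set of real smooth symbols supported in $\{|X|\le1,\ 1/2\le|\eta|\le2\}$. Put
\[
\CR(b)=\tr\big(\Op_hb\ \one(T>\eps^2)\big)-(2\pi h)^{-3}\int_{p_0>\eps^2}b .
\]

\begin{thm}\label{thm:block}
If $\eps\ge C_1$, then $|\CR(b)|\lesssim h$. There is $C_0\ge1$ such that for $C_0h^2\le\eps\le C_1$,
\begin{equation}\label{eq:block}
|\CR(b)|\lesssim h^{-2}\Big(\Theta^\delta\eps^{-1/4}+\frac h\eps+\eps^{-3/2}\int_{|X|<1,\ |\sw|\le C\eps}|\sw|\,dX\Big).
\end{equation}
\end{thm}

\begin{proof}
Let first $\eps\ge C_1$. Split $b$ into $O(\ell^{-3})$ pieces on the scale $\ell=\Theta^{-\delta}\ge h^{1/2}$ in $X$, and rescale each piece to unit size. The new semiclassical parameter is $\hbar=h/\ell\le h^{1/2}$. By \eqref{eq:fine}, \eqref{eq:smooth} and \eqref{eq:interp}, the rescaled symbol $p/\eps^2$ has bounded derivatives. Lemma \ref{lem:weyl}(1) for $S=T/\eps^2$ and $\lambda=1$ gives $\CR(b)=O(h^\infty)$.

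From now on $C_0h^2\le\eps\le C_1$.

\underline{Step 1: the cells.} Let $\ell(X)=\max\{h,\min\{\ell_*(X),\eps/h\}\}$. Take a partition of unity $\chi_i$ on $\{|X|\le1\}$ on the scale $\ell/4$, with centres $X_i$. Write $\ell_i,\Omega_i,\sv_i$ for the values at $X_i$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:suml}
\sum_i\ell_i^2\lesssim\int_{|X|<2}\frac{dX}{\ell(X)}\lesssim\Theta^\delta\eps^{-1/4}+\frac h\eps .
\end{equation}
For fixed $i$ define, on $\mathbb S^2$,
\[
\mu(\omega)=\Omega_i+h|\sv_i\cdot\omega|,\qquad\bar\mu=\Omega_i+h|\sv_i|,\qquad s(\omega)=\max\{h/\ell_i,\ \mu(\omega)/\bar\mu\}.
\]
The function $s\le1$ is $1$-Lipschitz. If $\omega_*$ maximizes the quadratic form $|\sv_i\cdot\omega|^2$, then $|\sv_i\cdot\omega|\ge|\sv_i||\omega\cdot\omega_*|$. So $s(\omega)\ge|\omega\cdot\omega_*|$, and the set $\{s\le t\}$ has area $O(t)$.

Take a partition of unity $\theta_j$ on $\mathbb S^2$ on the scale $s/8$, with centres $\omega_j$, and put $s_j=s(\omega_j)$. Take also a partition of unity $\vartheta_k$ in the variable $X\cdot\omega_j$, on the constant scale $\ell_is_j$. Then $b$ is the sum of the \emph{cells}
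\[
b'=b\,\chi_i(X)\,\theta_j(\eta/|\eta|)\,\vartheta_k(X\cdot\omega_j).
\]
For fixed $i$ there are $O(1/t)$ indices $j$ with $t/2<s_j\le t$, and each gives $O(1/t)$ non-zero cells. Hence
\begin{equation}\label{eq:cells}
\text{for fixed $i$, there are $O(t^{-2})$ cells with $t/2<s_j\le t$.}
\end{equation}

Fix a cell, and write $\ell=\ell_i$, $s=s_j$, $\mu=\mu(\omega_j)$. Rotate the axes so that $\omega_j=(1,0,0)$. With a point $X'$ in the $X$-projection of $\supp b'$, put
\[
X=X'+\ell\,(sY_1,Y_2,Y_3),\qquad\eta=(\Xi_1,s\Xi_2,s\Xi_3),\qquad\hbar=\frac h{\ell s}\in[h,1].
\]
This change of variables turns $\Op_h$ into $\Op_\hbar$, up to unitary equivalence. In the variables $(Y,\Xi)$, the symbols $b'$ and $\zeta$ have bounded derivatives, and $\CK=\supp b'$ lies in a fixed ball. For a small absolute constant $c$, on the $c$-neighbourhood $\CK'$ of $\CK$ we have
\[
|X-X_i|<\ell/2,\qquad\big|\eta/|\eta|-\omega_j\big|<s/4,\qquad\zeta=1 .
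\]

Let $c_0<1$ be a small constant, chosen below. If $\hbar\ge c_0$, then both terms of $\CR(b')$ are $O(1)$. In Steps 2--4 we assume that $\hbar<c_0$. Then $\ell>h$ and $s>h/\ell$, so that
\begin{equation}\label{eq:good}
\ell\le\ell_*(X_i),\qquad h\ell\le\eps,\qquad s=\mu/\bar\mu .
\end{equation}

\underline{Step 2: bounds on $\CK'$.} On $B(X_i,\ell)$ we have $\Omega\asymp\Omega_i$ and $h|\sv-\sv_i|\lesssim\eps$. Also $|\mu(\omega)-\mu|\le\mu/4$ for $|\omega-\omega_j|<s/4$. Therefore
\begin{equation}\label{eq:size}
p_0+\eps^2\asymp\mu^2\quad\text{on }\CK'.
\end{equation}
By \eqref{eq:norm} and Taylor's formula,
\begin{equation}\label{eq:landau}
|\nabla\sw(X)|\lesssim l^{-1}\sup_{B(X,l)}|\sw|+l,\qquad l=\tfrac12\min\{\ell,\Omega_i^{1/2}\}.
\end{equation}
So $|\nabla\sw|\lesssim\Omega_i/\ell+\Omega_i^{1/2}$ on $\CK'$. By \eqref{eq:good}, we also have $h/\ell\le\hbar$, $h^2\le\hbar s\eps$, and $h^3|\sv_i|\le h^2\bar\mu\le\hbar\eps\mu$. Substituting these bounds in \eqref{eq:fine}, and using $C_0h^2\le\eps\le\Omega_i\le\mu$, we get
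\begin{equation}\label{eq:esmall}
e(X)\lesssim\hbar\mu^2+h\Omega_i^{1/2}|\sw(X)|\lesssim(c_0+C_0^{-1/2})\mu^2\quad\text{on }\CK'.
\end{equation}
The implicit constants in \eqref{eq:size} and \eqref{eq:esmall} do not depend on $c_0$ or $C_0$.

\underline{Step 3: global bounds for $P=p/\mu^2$.} We have $|\sw|^2\le4\Omega_i^2$ on $B(X_i,\ell)$. By \eqref{eq:smooth} and \eqref{eq:l0}, the derivatives of $|\sw|^2$ of order $n_0$ are $O(\eps^2\ell^{-n_0})$. So Taylor's formula gives $|\sw|^2\lesssim\Omega_i^2\la Y\ra^{n_0}$ for $|X|<4$. Also $h|\sv-\sv_i|\lesssim\eps\la Y\ra$. Using \eqref{eq:landau} as in Step 2, we find that $e(X)\lesssim\mu^2\la Y\ra^{n_0}$ on $\supp\chi_0$.

Since $h|\sv_i\cdot\omega_j|\le\mu$ and $hs|\sv_i|\le\mu$, the function $h\sv\cdot\eta$ is linear in $\Xi$ with coefficients $O(\mu\la Y\ra)$. Hence \eqref{eq:Tp} and \eqref{eq:fine} give
\[
|\partial_\Xi^\beta P|\lesssim\la(Y,\Xi)\ra^{n_0+2}\quad\text{for all }\beta.
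\]
By \eqref{eq:smooth} and \eqref{eq:l0}, $|\partial_Y^\alpha P|\lesssim1$ for $|\alpha|\ge n_0$. The second inequality in \eqref{eq:interp} now shows that all derivatives of $P$ are $O(\la(Y,\Xi)\ra^{n_0+2})$.

Finally, $\mu\ge h^2$ and $h\le\hbar$. So by \eqref{eq:local}, the general hypotheses of Lemma \ref{lem:weyl} hold for $S=T/\mu^2$ and $\lambda=\eps^2/\mu^2$, uniformly over the cells.

\underline{Step 4: the Weyl law in a cell.} We have $\Xi\cdot\nabla_\Xi=\eta\cdot\nabla_\eta$, and
\begin{equation}\label{eq:radial}
-\eta\cdot\nabla_\eta p_0\ge6p_0 .
\end{equation}
Choose $c_0$ small and $C_0$ large. Then \eqref{eq:fine}, \eqref{eq:size} and \eqref{eq:esmall} give, on $\CK'$,
\[
p+\eps^2\gtrsim\mu^2,\qquad|p-\eps^2|+|\nabla_\Xi p|\gtrsim|p_0-\eps^2|+p_0-Ce\gtrsim\mu^2 .
\]
If $\mu\ge C_2\eps$ with a large constant $C_2$, then both $p$ and $p_0$ exceed $\eps^2+c\mu^2$ on $\CK'$. In this case $\CR(b')=O(1)$ by Lemma \ref{lem:weyl}(1).

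If $\mu<C_2\eps$, we apply Lemma \ref{lem:weyl}(2). It remains to replace the set $\{p>\eps^2\}$ by $\{p_0>\eps^2\}$. These sets differ only where $|p_0-\eps^2|\lesssim e(X)$. For fixed $X$ and $\omega=\eta/|\eta|$, this confines $|\eta|\in[1/2,2]$ to a set of length $O(e/\eps^2)$, by \eqref{eq:radial}. The cell has measure $O(\ell^3s^3)$ in $(X,\omega)$, and $|\sw|\le2C_2\eps$ on it. So \eqref{eq:esmall} yields
\begin{equation}\label{eq:cell}
|\CR(b')|\lesssim\hbar^{-2}+h^{-2}\eps^{-3/2}\iint_{|X|<1,\ |\sw|\le2C_2\eps}\chi_i\theta_j\vartheta_k\,|\sw|\,d\omega\,dX .
\end{equation}

\underline{Step 5: summation.} Fix $i$. Since $s_j\ge h/\ell_i$, the total number of cells is $O(\ell_i^2/h^2)$ by \eqref{eq:cells}. This accounts for the cells with $\CR(b')=O(1)$.

All other cells have $\eps\le\mu<C_2\eps$, and hence $s\asymp t:=\eps/\bar\mu$. There are $O(t^{-2})$ of them, and each has $\hbar^{-2}\asymp(\ell_it/h)^2$. So the terms $\hbar^{-2}$ in \eqref{eq:cell} also add up to $O(\ell_i^2/h^2)$.

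Summing over $i$ with \eqref{eq:suml}, we get the first two terms of \eqref{eq:block}. The integrals in \eqref{eq:cell} add up to at most a constant times the third.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{Summation over blocks}
Put $\varsigma=1/(4-\nu)$, and choose $\delta\in(0,1/16]$ with $\varsigma-3\delta\ge q$. Take a partition of unity on $\R^3\setminus\{0\}$ on the scale $\frac1{100}\min\{1,|x|\}$. Let $\phi$ be one of its elements, with centre $x_0$, and let $r,m,\Theta$ be as in Section \ref{subsect:local}. Put $y=m^2/\lambda$ and
\[
\CR_\phi=\tr\big(\phi\,\one(\SG_\nu>\lambda)\big)-(2\pi)^{-3}\int_{|\xi|^{2\nu}a>\lambda}\phi(x)\,dx\,d\xi .
\]
If $m=0$, then $\CR_\phi=0$. Otherwise we shall prove that
\begin{equation}\label{eq:ball}
|\CR_\phi|\lesssim\Theta^{6\delta}(r^3y)^\varsigma .
\end{equation}
Since $m^2\le N$, the right-hand side is $O(\lambda^{-\varsigma}r^{3/8}m^{2q})$. Each dyadic shell near the origin contains $O(1)$ centres, and so does each unit cube away from the origin. Thus $\sum_\phi r^{3/8}m^{2q}<\infty$ by \eqref{eq:decay}, and \eqref{eq:ball} implies both parts of the theorem.

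\emph{The case $r^3y\le1$.} By \eqref{eq:dpsi}, the trace in $\CR_\phi$ is at most $\lambda^{-1}\tr(\phi\,\SG_\nu)\lesssim r^3y$. By Lemma \ref{lem:wv}, $H+E\lesssim m^2$ on $\supp\phi$. So the integral is $O(r^3y^{3/(8-2\nu)}+r^3y^{3/(10-2\nu)})$. Both exponents lie in $[\varsigma,1]$. Hence all these terms are $O((r^3y)^\varsigma)$.

\emph{The case $r^3y>1$.} Put
\[
\Lambda=ry^{\varsigma/2},\qquad L=C_0\max\{\Lambda^{2/3},\Theta^{2\delta}\}.
\]
Since $1+\Lambda^2\le2(r^3y)^\varsigma$, it suffices to show that $|\CR_\phi|\lesssim\Theta^{6\delta}(1+\Lambda^2)$. In the variable $X$,
\[
\phi=\Op_{1/L}\big(\phi\,\theta(|\eta|)\big)+\sum_{h=2^{-k}/L,\ k\ge0}\Op_hb,\qquad b=\phi(X)\big(\theta(|\eta|/2)-\theta(|\eta|)\big).
\]
The series converges strongly and the spectral projection has finite rank, so $\CR_\phi$ splits accordingly. By the trace norm bound, the first term contributes $O(L^3)=O(\Lambda^2+\Theta^{6\delta})$.

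Each $h$ in the series satisfies \eqref{eq:h}. By \eqref{eq:Tp}, the corresponding term contributes $\CR(b)$ with
\[
\eps=(h\Lambda)^{\nu-4}.
\]
We have $\eps\ge C_0h^2$, because $h^{-1}\ge C_0\max\{1,\Lambda\}^{2/3}$ and $\frac23(6-\nu)\ge4-\nu$. So Theorem \ref{thm:block} applies. The terms with $\eps\ge C_1$ add up to $O(1)$. For the others, $h^{-2}=\Lambda^2\eps^{2\varsigma}\lesssim\Lambda^2\eps^{1/2}$, and their sum is bounded by
\[
C\Lambda^2\sum_{h:\ \eps\le C_1}\Big(\Theta^\delta\eps^{1/4}+\frac h{\eps^{1/2}}+\int_{|X|<1,\ |\sw|\le C\eps}\frac{|\sw|}\eps\,dX\Big).
\]
The first two series are geometric, with largest terms $O(\Theta^\delta)$ and $O(1)$. The function $\sw$ does not depend on $h$. So for each $X$ the third series is geometric as well, with largest term $O(1)$. The total is $O(\Theta^\delta\Lambda^2)$. This proves \eqref{eq:ball} and Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{subsect:cor}
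Let $n=8-2\nu$. For fixed $(x,\omega)$ put
\[
R_0=\big((8\pi)^2H/\lambda\big)^{1/n},\qquad R_1=\big((96\pi)^2E/\lambda\big)^{1/(n+2)}.
\]
Let $R$ solve $(R_0/R)^n+(R_1/R)^{n+2}=1$, with $R=0$ if $R_0=R_1=0$. Then
\[
W_\nu(\lambda)=\frac1{24\pi^3}\iint R^3\,d\omega\,dx .
\]
With $R_0$ in place of $R$, this expression equals $A\lambda^{-3/8}$ for $\nu=0$ and $B\lambda^{-1/2}$ for $\nu=1$. With $R_1$, it equals $A'\lambda^{-3/10}$ and $B'\lambda^{-3/8}$. The coefficients are finite by Lemma \ref{lem:wv} and \eqref{eq:decay}.

We have $R\ge\max\{R_0,R_1\}$, and hence $(R_0/R)^3+(R_1/R)^3\ge1$. So $0\le R^3-R_0^3\le R_1^3$, which gives part (3).

If $R_0>0$ and $t=R_1/R_0$, then also $(R/R_0)^3\le(R/R_0)^n\le1+t^{n+2}$. Therefore
\[
R^3-R_0^3\le R_0^3\min\{t^3,t^{n+2}\}\le R_0^3\,t^{n/2+1}=C\lambda^{-2/n}E^{1/2}H^{2/n-1/2}.
\]
Under the integrability conditions of part (1), we conclude that
\[
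\CN(\lambda;\SG)=A\lambda^{-3/8}+O(\lambda^{-1/4}),\qquad\CN(\lambda;\SK)=B\lambda^{-1/2}+O(\lambda^{-1/3}).
\]
Inverting these relations gives \eqref{eq:third}. If $\psi$ is totally symmetric, then it is even in the relative variable of each pair, so $E=0$ and the conditions hold.

If $\psi$ is totally antisymmetric, then $H=0$ and $R=R_1$. Part (2) follows by inversion. \qed

\section{Proof of Theorem \ref{thm:opt}}\label{sect:opt}

\subsection{Perturbation theory}
After a dilation, and up to a constant factor, the two-electron operator becomes
\[
\CH_g=\mathsf h\otimes1+1\otimes\mathsf h+gV_{12},\qquad\mathsf h=-\tfrac12\Delta-\frac1{|x|},\quad V_{12}=\frac1{|x_1-x_2|},\quad g=\frac1Z .
\]
The dilation does not affect the statements to be proved. We write $x_1=z+t/2$, $x_2=z-t/2$, and in this section $r=|x|$.

A \emph{sector} is a subspace on which the permutation symmetry, the total angular momentum, its third component, and possibly the parity are prescribed. Let $\CE_0$ be a simple eigenvalue of $\CH_0$ in a sector, with normalized eigenfunction $\Phi$. Suppose that its distance from the rest of the spectrum in that sector is at least $\Delta_0\in(0,1]$. By analytic perturbation theory \cite[Chapter VII]{Ka}, for $0\le g\le c\Delta_0$ there is an eigenvalue
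\begin{equation}\label{eq:pert}
\CE(g)=\CE_0+g\CE_1+g^2\CE_2+O(g^3/\Delta_0^2),\qquad\CE_1=\la\Phi,V_{12}\Phi\ra,\quad\CE_2=-\la V_{12}\Phi,\mathsf RV_{12}\Phi\ra .
\end{equation}
Here $\mathsf R$ is the reduced resolvent of $\CH_0$ at $\CE_0$. The normalized eigenfunction satisfies $\|\psi_g-\Phi\|\lesssim g/\Delta_0$. It decays exponentially by the Combes--Thomas argument \cite{CT}, since the weights $e^{c\la\bx\ra}$ preserve the sector.

The function $\phi_g=e^{-g|t|/2}\psi_g$ satisfies $|(\CH_0-\CE_0)\phi_g|\lesssim g(|\phi_g|+|\nabla\phi_g|)$. Let $\mathcal B$ be the ball of radius $1/2$ about a point $(z,z)$ with $|z|\ge2$. Interior elliptic estimates, applied first to $\phi_g$ and then to $\phi_g-\Phi$, give
\begin{equation}\label{eq:C1}
\|\phi_g-\Phi\|_{C^{1,1/2}(\mathcal B)}\lesssim g/\Delta_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:opt}(1)}
We use a singlet of unnatural parity. That such states have a cusp of higher order was pointed out by Kutzelnigg and Morgan \cite{KM}.

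Consider the sector of symmetric, even functions with angular momentum $1$ and third component $0$. In this sector both electrons have non-zero angular momentum, so the spectrum of $\CH_0$ below $-1/8$ is discrete. The number $-1/8-1/18$ is a simple eigenvalue, with eigenfunction
\[
\Phi=c\,(x_1\times x_2)^{(3)}\big(f(|x_1|)\tilde f(|x_2|)-\tilde f(|x_1|)f(|x_2|)\big),\qquad f=e^{-r/2},\quad\tilde f=(6-r)e^{-r/3}.
\]
The function $\psi_g(z,z)$ is even and has angular momentum $1$, so it vanishes. Thus $H=0$. Also $E=0$ by symmetry, and hence $W_0=0$.

The term of degree two in the Taylor expansion of $\Phi$ in $t$ is
\[
c\,(t\times z)^{(3)}\,\frac{t\cdot z}{|z|}\,(f'\tilde f-f\tilde f')(|z|).
\]
Fix a point $z$ with $|z|\ge2$ at which this polynomial is not zero. Both $\phi_g$ and $\nabla\phi_g$ vanish for $t=0$. So \eqref{eq:C1} shows that $\psi_g/|t|$ is bounded in $C^{0,1/2}$ near $(z,z)$, uniformly in $g$. By Schauder estimates, $\psi_g$ is bounded in $C^{2,1/2}$ there, and therefore converges to $\Phi$ in $C^2$. Hence for small $g>0$ the Taylor term of degree two of $\psi_g$ does not vanish.

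By \cite[Theorem 1.4]{FHOS09}, near $(z,z)$ we have $\psi_g=P+|t|Q$ with real analytic $P$ and $Q$. As $\psi_g$ is $C^2$ and $O(|t|^2)$, the expansions of $P$ and $Q$ in $t$ begin with quadratic terms $P_2\ne0$ and $Q_2$. The terms in the eigenvalue equation that are even in $t$ and homogeneous of degree one give $\Delta_t(|t|Q_2)=gP_2/|t|$. So $Q_2\ne0$, and $|t|Q_2$ is not a polynomial.

Let $\chi$ be a cut-off to a small neighbourhood of $z$. It follows that $\chi(x_1)\psi_g(x_1,x_2)\chi(x_2)$ is the kernel of a classical pseudodifferential operator of order $-6$ in $\R^3$, whose principal symbol is not identically zero. By the theorem of Birman and Solomyak \cite{BS}, the singular values of such an operator are asymptotic to $ck^{-2}$ with $c>0$. Since $\SG=2\Psi^*\Psi$, where $\Psi$ has the kernel $\psi_g$, we obtain $\lambda_k(\SG)\gtrsim k^{-4}$. This is the required bound. \qed

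\subsection{A singlet--triplet crossing}
Let $l$ be large and $n=l+2$. Put $u=\pi^{-1/2}e^{-r}$ and
\[
f_l=c_l\,(x^{(1)}+ix^{(2)})^l\Big(1-\frac r{n(n-1)}\Big)e^{-r/n},\qquad f_{l+1}=c_{l+1}(x^{(1)}+ix^{(2)})^{l+1}e^{-r/n}.
\]
These are normalized eigenfunctions of $\mathsf h$, with eigenvalue $-1/2$ for $u$, and $-1/(2n^2)$ for $f_l$ and $f_{l+1}$. The functions
\[
\Phi^+=2^{-1/2}(u\otimes f_l+f_l\otimes u),\qquad\Phi^-=2^{-1/2}(u\otimes f_{l+1}-f_{l+1}\otimes u)
\]
belong to the eigenvalue $\CE_0=-1/2-1/(2n^2)$. It is simple in each of the two sectors, with $\Delta_0\asymp l^{-3}$. Let $\CE^\pm(g)$ and $\psi_g^\pm$ be the perturbed eigenvalues and eigenfunctions.

\begin{lem}\label{lem:cross}
For every large $l$ there is $g>0$ such that $\CE^+(g)=\CE^-(g)$. Moreover, at $z=(l,0,0)$, $t=0$, we have $\psi_g^+\ne0$ and $\nabla_t\psi_g^-\ne0$.
\end{lem}

The proof compares the exchange and polarization energies of Rydberg states, both familiar from \cite{BeS}.

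\begin{proof}
Let $k\in\{l,l+1\}$. Stirling's formula gives $c_k=(e/(kn))^k\,l^{O(1)}$. Hence, for fixed $s$ and $p$,
\begin{equation}\label{eq:stirling}
|(uf_k)(z)|=l^{-l+O(1)},\qquad\|r^suf_k\|_{L^p}=l^{-l+O(1)}.
\end{equation}
Direct integration gives $\|r^{-3}f_k\|+\|r^{-3}\nabla f_k\|\lesssim l^{-6}$, as well as the standard formulas $\la f_k,r^{-1}f_k\ra=n^{-2}$ and
\begin{equation}\label{eq:r4}
\|r^{-2}f_k\|^2=\frac{3n^2-k(k+1)}{2n^5(k-\frac12)k(k+\frac12)(k+1)(k+\frac32)}\asymp l^{-8}.
\end{equation}

\underline{Step 1: first order.} We have
\begin{equation}\label{eq:pot}
u^2*|x|^{-1}=r^{-1}-(1+r^{-1})e^{-2r}.
\end{equation}
Therefore $\CE_1^+=n^{-2}-P_l+I_l$ and $\CE_1^-=n^{-2}-P_{l+1}-I_{l+1}$, where
\[
P_k=\pi\int(1+r^{-1})|uf_k|^2dx,\qquad I_k=4\pi\|(-\Delta)^{-1/2}(uf_k)\|^2 .
\]
Put $\varphi=uf_l$. The equation for $f_l$ and the identity $|\nabla u|=u$ give
\[
\|\nabla\varphi\|^2=\int(1-n^{-2}+2/r)|\varphi|^2dx .
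\]
Since $\varphi$ has angular momentum $l$, we also have $\|\varphi/r\|\le\|\nabla\varphi\|/l$. So $\|\nabla\varphi\|^2=(1+O(1/l))\|\varphi\|^2$, and
\[
P_l=(\pi+O(1/l))\|\varphi\|^2,\qquad I_l\ge4\pi\frac{\|\varphi\|^4}{\|\nabla\varphi\|^2}=(4\pi+O(1/l))\|\varphi\|^2 .
\]
Thus $I_l>P_l$. By Hardy's inequality, $I_k\lesssim\|ruf_k\|^2$. Together with \eqref{eq:stirling}, this shows that
\begin{equation}\label{eq:d1}
0<d_1:=\CE_1^+-\CE_1^-\le l^{-2l+O(1)}.
\end{equation}

\underline{Step 2: second order.} Write $f=f_k$. The subspaces $u\otimes u^\perp$, $u^\perp\otimes u$ and $u^\perp\otimes u^\perp$ reduce $\CH_0$. We have $\|\mathsf R\|\lesssim l^3$, and $0\le\mathsf R\le4$ on the last subspace. Let $\Xi$ be the projection of $V_{12}(u\otimes f)$ on $u^\perp\otimes u^\perp$. By \eqref{eq:pot} and \eqref{eq:stirling},
\[
V_{12}(u\otimes f)=u\otimes(f/r)+\Xi+O(l^{-l+O(1)})\quad\text{in }L^2 .
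\]
The first term contributes to $\CE_2$ the coefficient of $g^2$ in the eigenvalue $-(1-g)^2/(2n^2)$ of $\mathsf h+g/r$. So, with $\mathsf P$ denoting the exchange of the electrons,
\[
\CE_2^\pm=-\frac1{2n^2}-\la(1\pm\mathsf P)\Xi,\mathsf R\,\Xi\ra+O(l^{-10}).
\]
The function $V_{12}-|x_2|^{-1}-x_1\cdot x_2|x_2|^{-3}$ has norm $O(|x_2|^{-3})$ in $L^2(u^2dx_1)$. Hence
\[
\Xi=\sum_{i=1}^3(x^{(i)}u)\otimes f^i+O(l^{-6}),\qquad f^i=x^{(i)}r^{-3}f,\qquad\|\Xi\|\lesssim l^{-4}.
\]
As $x^{(i)}r^{-3}$ is harmonic, $\|(\mathsf h+1/(2n^2))f^i\|\lesssim\|r^{-3}\nabla f\|\lesssim l^{-6}$. It follows that
\[
\mathsf R\,\Xi=\sum_i\xi_i\otimes f^i+O(l^{-6}),\qquad\xi_i=(\mathsf h+1/2)^{-1}(x^{(i)}u).
\]
The functions $f^i$ have angular momenta $k\pm1$, so they are orthogonal to all $\xi_j$ and $x^{(j)}u$. Thus $\mathsf P$ contributes only $O(l^{-10})$. With $\alpha=\la x^{(1)}u,\xi_1\ra>0$, we obtain
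\[
\CE_2^\pm=-\frac1{2n^2}-\alpha\|r^{-2}f_k\|^2+O(l^{-10}).
\]
By \eqref{eq:r4}, $\|r^{-2}f_l\|^2/\|r^{-2}f_{l+1}\|^2=1+6/l+O(l^{-2})$. Therefore
\[
d_2:=\CE_2^--\CE_2^+\asymp l^{-9}.
\]

\underline{Step 3: the crossing.} By \eqref{eq:pert},
\[
\CE^+(g)-\CE^-(g)=g\big(d_1-gd_2+O(l^6g^2)\big).
\]
This is positive for small $g>0$. By \eqref{eq:d1}, it is negative at $g=2d_1/d_2$ if $l$ is large. So it vanishes at some positive $g\le l^{-2l+O(1)}$.

At $z=(l,0,0)$, $t=0$, we have $|\Phi^+|=\sqrt2\,|(uf_l)(z)|$. The second component of $\nabla_t\Phi^-$ there has modulus $2^{-1/2}(1+1/l)|(uf_{l+1})(z)|$. By \eqref{eq:stirling}, both numbers are $l^{-l+O(1)}$, whereas the error in \eqref{eq:C1} is at most $l^{-2l+O(1)}$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}(2)}
Take $g$ from Lemma \ref{lem:cross}. Rotate $\psi_g^-$ so that its $t$-gradient does not vanish at a point $z=x_*\ne0$, $t=0$, with $x_*$ on the third coordinate axis. Then $\psi=2^{-1/2}(\psi_g^++\psi_g^-)$ is a normalized, exponentially decaying eigenfunction. Its function $H$ comes only from $\psi_g^+$, and its function $E$ only from $\psi_g^-$.

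By continuity, $E\ge c>0$ for $x$ near $x_*$ and $\omega$ in an open set. By Lemma \ref{lem:cross}, $H\not\equiv0$, so $A,B>0$. The function $\psi_g^+(x,x)$ has angular momentum $l$ and third component $l$. It is therefore a radial function times $(x^{(1)}+ix^{(2)})^l$, and
\[
H(x)\lesssim|x^{(1)}+ix^{(2)}|^{2l}\quad\text{near }x_*.
\]

We use the notation of Section \ref{subsect:cor}. For $x$ and $\omega$ as above, $R_0\le R_1/2$ as soon as $H\le c\lambda^{1/(5-\nu)}$. For small $\lambda$ this holds on a tube around the axis, of volume at least $c\lambda^{1/((5-\nu)l)}$. On this tube $R^3-R_0^3\ge\frac78R_1^3$, and elsewhere $R\ge R_0$. Hence
\[
W_0(\lambda)-A\lambda^{-3/8}\gtrsim\lambda^{-3/10+1/(5l)},\qquad W_1(\lambda)-B\lambda^{-1/2}\gtrsim\lambda^{-3/8+1/(4l)}.
\]
For $l\ge7$ these terms dominate the errors in Theorem \ref{thm:main}. Taking $l$ large in terms of $\kappa$ completes the proof. \qed

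\end{document}
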